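# Online Parking Permits with the Optimal Randomized Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

In the parking permit problem, rainy days are revealed one at a time, and each must be covered by a permit. There are $K$ types of permits, with different prices and durations, and the objective is to minimize the total price paid. The optimal deterministic competitive ratio is $K$. For randomized algorithms, Coester and Turoczy proved the lower bound $S_K$, where $S_1=1$ and $S_{K+1}=S_K/(1-e^{-S_K})$, and conjectured that it is tight.

We prove the conjecture for every $K$. More generally, we determine all guarantees that charge the offline spending on each type at its own rate. This gives tight bounds for an algorithm that receives a prediction of the useful types. The algorithm divides a budget among the types so that the chance of being uncovered is controlled by a stability factor. The main difficulty is that permits overlap. It is resolved by counting a permit against a type's budget only while it outlasts a new permit of that type.

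## 1 Introduction

Consider a commuter who drives whenever it rains and must then hold a parking permit. A long permit is economical if the rain continues, but is wasted if the weather clears. A short permit risks little, but may have to be bought many times. The same conflict between commitment and flexibility arises whenever a resource is leased under uncertain demand.

Meyerson [Mey05] introduced the *parking permit problem* (PPP) to model this conflict. A permit of type $j\in[K]$ costs $C_j$ and is valid for $D_j$ consecutive days. The algorithm learns each morning whether it rains, and it must hold a valid permit on every rainy day. A randomized algorithm is *$c$-competitive* if, on every fixed input, its expected cost is at most $c$ times the optimum.

Meyerson showed that the best ratio is $\Theta(K)$ for deterministic algorithms and $\Theta(\log K)$ for randomized ones. Coester and Turoczy [CT26] recently proved that the deterministic ratio is exactly $K$. They also gave a randomized algorithm with ratio $\ln K+\ln\ln K+2+o(1)$, and a randomized lower bound $S_K$, where

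$$
S_1=1,\qquad S_{j}=\frac{S_{j-1}}{1-e^{-S_{j-1}}}.
$$

The sequence begins $1,\ 1.58,\ 1.99,\ 2.31$ and grows as $\ln K+\ln\ln K+o(1)$. They conjectured that this lower bound is exact. The goal of this paper is to prove their conjecture.

**Type-Dependent Guarantees.** It is useful to ask a broader question. Let $\mathrm{cost}_j(X)$ be the amount that an offline solution $X$ spends on type $j$. For which vectors $\alpha\in\mathbb R_{>0}^K$ can an online algorithm ensure

$$
\mathbb E[\mathrm{ALG}]\le \sum_{j\in[K]}\alpha_j\,\mathrm{cost}_j(X)\qquad\text{for every feasible }X? \tag{1}
$$

Equal entries give the competitive ratio. Unequal entries let the algorithm favor types that are predicted to be useful, while it remains $(\max_j\alpha_j)$-competitive if the prediction is wrong.

### 1.1 The Need for a Lossless Analysis

Meyerson's algorithm first reduces to the *laminar* case, in which the validity periods form a fixed nested family. This loses a constant factor. Coester and Turoczy avoid the reduction by using a primal-dual algorithm that applies the same multiplicative update to all types. Their analysis leaves an additive gap.

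The recurrence for $S_K$ suggests treating the types asymmetrically. Each type should play ski rental against an optimal algorithm for the cheaper types. The increments $S_j-S_{j-1}$ tend to zero, so this recursion leaves no room for a rounding loss.

### 1.2 Challenges in Handling Overlapping Permits

An optimal ski rental strategy pays for its late purchases with the savings from its early ones. In PPP those savings can disappear. A long permit may expire just after the start of a wet spell, so that a short permit must be bought for that spell anyway.

For example, take $C=(1,2)$ and $D=(d,d+1)$, and let it rain every day. Draw $z\in[0,1]$ with the usual density $e^z/(e-1)$. On an uncovered day, buy the long permit if the short permits of the preceding $d$ days, plus one for today, cost more than $2z$. Otherwise buy the short one.

If $z<1/2$, this rule always buys the long permit. Otherwise it alternates between the types. For large $d$ its ratio exceeds $1.68$, whereas $S_2<1.59$. With $K$ types, such losses can occur at every scale.

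### 1.3 Our Contributions

1. We give an $S_K$-competitive randomized algorithm for PPP (Sections 3 and 4).
2. We characterize the vectors $\alpha$ for which (1) is attainable (Sections 3–5).
3. The upper bounds hold whenever the expiry date of each type is a nondecreasing function of the purchase date. This includes fixed durations, laminar permits and calendar-based permits.

**Theorem 1.** *For every $K\ge1$, the optimal randomized competitive ratio of PPP with $K$ types is exactly $S_K$.*

Here the ratio is taken in the worst case over prices and durations. To state the general result, number the types by nondecreasing price. For $\alpha\in\mathbb R_{>0}^K$, define

$$
\rho_0=0,\qquad \rho_1=\frac1{\alpha_1},\qquad \rho_j=\frac{\rho_{j-1}}{1-e^{-\alpha_j\rho_{j-1}}}\quad(2\le j\le K). \tag{2}
$$

Let $\mathrm{OPT}_\alpha$ be the minimum of $\sum_j\alpha_j\,\mathrm{cost}_j(X)$ over feasible solutions $X$.

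**Theorem 2.** *For every system of $K$ types, there is a randomized online algorithm with $\mathbb E[\mathrm{ALG}]\le\rho_K\cdot\mathrm{OPT}_\alpha$ on every input. Conversely, for every $r<\rho_K$, there is a system of $K$ fixed-duration types on which no randomized online algorithm achieves $r\cdot\mathrm{OPT}_\alpha$, even with an additive constant.*

When every $\alpha_j=1$, we have $\rho_j=S_j$, so Theorem 1 follows. In general, (1) is attainable in every system if and only if $\rho_K\le1$.

For an application, suppose that the most expensive type is predicted to be the right one. Let $\eta(X)$ be the spending of $X$ on the other types.

**Corollary 3.** *Let $K\ge2$ and $0<c\le R$. The guarantee*

$$
\mathbb E[\mathrm{ALG}]\le c\cdot\mathrm{cost}(X)+(R-c)\,\eta(X)\qquad\text{for every feasible }X
$$

*is attainable in every system if and only if $R>S_{K-1}$ and*

$$
c\ \ge\ \frac{R}{S_{K-1}}\ln\frac{R}{R-S_{K-1}} .
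$$

*Proof.* For $\alpha=(R,\dots,R,c)$, recurrence (2) gives $\rho_{K-1}=S_{K-1}/R$. The stated condition is a rearrangement of $\rho_K\le1$. ∎

The algorithm and its analysis loosely parallel two devices from the work of Im, Moseley, Xu and Zhang [IMXZ23] on dynamic acknowledgement with predictions. Their *stability factor* measures how far one more acknowledgement is from paying for itself. Their *budget* limits spending under one policy before the algorithm turns to another.

We give each permit a stability factor and each prefix of the types a budget. The budgets ensure that a suitable conditional probability of being uncovered vanishes no later than the stability factor does. The new ingredient is the definition of the budgets. The budget of types $1,\dots,j$ is proportional to the probability of being uncovered *just after a new type-$j$ permit would expire*. As a long permit nears its end, its savings therefore return to the cheaper types, one scale at a time.

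### 1.4 Other Related Work

The ratio $S_2=e/(e-1)$ is that of randomized ski rental [KMMO94]. Karlin, Kenyon and Randall [KKR03] obtained it for dynamic acknowledgement by acting when an extra acknowledgement would have saved a random threshold. This is an earlier form of the stability test. They also solved the Bahncard problem, which includes PPP with $K=2$ and $D_1=1$.

The charging argument below is an instance of the online primal-dual method [BN09]. Composing games in which the algorithm pays an inflated cost for subproblems goes back to [BKRS00]. The rounding in Section 4 is that of [CT26]. The instance in Section 5 is a recursive ski rental instance in the manner of [Mey05, CT26], analyzed here for general $\alpha$. In particular, the lower bound in Theorem 1 is due to [CT26].

For $K=2$, the curve in Corollary 3 is the known trade-off between consistency and robustness for ski rental [PSK18, BMS20, WZ20]. Other prediction models for PPP and other leasing problems are surveyed in [CT26].

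## 2 Preliminaries & Stability Factor

### 2.1 Notations

A *system* consists of prices $0<C_1\le\dots\le C_K$ and nondecreasing integer functions $e_1,\dots,e_K$ with $e_j(t)\ge t$. The permit $(j,t)$ is bought on day $t$, costs $C_j$, and covers the days $t,\dots,e_j(t)$. Fixed durations correspond to $e_j(t)=t+D_j-1$. An input is a finite set of rainy days. A set of permits is *feasible* if it covers all of them.

We may assume that

$$
e_1(t)\le e_2(t)\le\dots\le e_K(t)\qquad\text{for all }t.
$$

Indeed, replace $e_j$ by $\max_{i\le j}e_i$. Every offline solution stays feasible, and the algorithm can implement a modified permit by an original permit of no greater price. We also set $e_0(t)=t-1$.

### 2.2 Basic Properties

An algorithm is *lazy* if it buys one permit on each uncovered rainy day and buys nothing on other days.

**Observation 4.** *Every online algorithm can be made lazy without increasing its cost.*

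*Proof.* Simulate the given algorithm. On an uncovered rainy day, choose a permit with which the simulation covers that day, and buy the same type. The copy expires no earlier than the original, so no permit is copied twice. ∎

Fix $\alpha$. By (2), we have $0=\rho_0<\rho_1<\dots<\rho_K$. For $r\in[0,1]$, define

$$
\psi_j(r)=\int_0^r\frac{ds}{\rho_j-\rho_{j-1}s}.
$$

**Proposition 5.** *The function $\psi_j$ is nonnegative and increasing, and $\psi_j(1)=\alpha_j$.*

*Proof.* The integrand is positive. For $j=1$, we have $\psi_1(1)=1/\rho_1=\alpha_1$. For $j\ge2$, recurrence (2) says that $1-\rho_{j-1}/\rho_j=e^{-\alpha_j\rho_{j-1}}$. Hence

$$
\psi_j(1)=\frac1{\rho_{j-1}}\ln\frac{\rho_j}{\rho_j-\rho_{j-1}}=\alpha_j. \qquad\blacksquare
$$

### 2.3 Stability of Permits

The algorithm assigns a *charge* $y_t\ge0$ to each day, with $y_t=0$ on dry days. For a permit $P$, let $y(P)$ be the total charge assigned so far to the days that $P$ covers. It represents what $P$ would have saved.

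**Definition 6.** The *stability factor* of a permit $P$ of type $j$ is

$$
\lambda(P)=1-\frac{y(P)}{\alpha_jC_j}.
$$

The permit is *stable* if $\lambda(P)\ge0$.

The definition applies to all permits, whether or not they are bought.

**Observation 7.** *If every permit is stable at the end of the input, then $\sum_ty_t\le\mathrm{OPT}_\alpha$.*

*Proof.* A feasible solution $X$ covers every day with a positive charge. Therefore $\sum_ty_t\le\sum_{P\in X}y(P)\le\sum_j\alpha_j\,\mathrm{cost}_j(X)$. ∎

## 3 Fractional Bound

In this section the algorithm may buy any mass $x_{j,t}\ge0$ of the permit $(j,t)$, at cost $C_jx_{j,t}$. Each rainy day must be covered by total mass one. Section 4 rounds this solution without loss.

### 3.1 Laminar Case

This subsection motivates the algorithm and is not used in the proofs. Let every $\alpha_j=1$, and consider one period of the longest type in a laminar system, with $C_K=1$. Suppose that the cheaper types can be handled at cost $\rho=S_{K-1}$ per unit of charge.

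Buy the long permit when its stability factor reaches a random threshold. Choose the threshold so that, at stability factor $\lambda$, the permit is still unbought with probability

$$
q=\frac{1-e^{-\rho\lambda}}{1-e^{-\rho}}. \tag{3}
$$

Per unit of charge, the cheaper types then spend $\rho q$ in expectation, and the long type spends $dq/d\lambda=S_K-\rho q$. Thus there is a total budget $S_K$. The cheaper types receive $S_{K-1}q$ of it, and type $K$ receives the remainder. Repeating this division gives a budget to every prefix of the types.

### 3.2 General Algorithm

At any moment of day $t$, and for any day $u\ge t$, let

$$
q(u)=1-\sum_{(i,s):\ s\le t,\ e_i(s)\ge u}x_{i,s}
$$

be the mass that the purchases made so far leave uncovered on day $u$. This quantity is nondecreasing in $u$. On day $t$, write

$$
q_j=q\big(e_j(t)+1\big)\qquad(0\le j\le K).
$$

Then $q(t)=q_0\le q_1\le\dots\le q_K=1$. The last equality holds because no permit bought so far expires after $e_K(t)$. The *budget* of types $1,\dots,j$ is $\rho_jq_j$.

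> **Algorithm 1. Nested-Budget Algorithm**
>
> On each day $t$, start with $y_t=0$ and $x_{1,t}=\dots=x_{K,t}=0$.
>
> If day $t$ is rainy, increase $y_t$ continuously while $q_0>0$. At the same time, for every $j\in[K]$, increase $x_{j,t}$ at the rate
>
> $$v_j=\frac{dx_{j,t}}{dy_t}=\frac{\rho_jq_j-\rho_{j-1}q_{j-1}}{C_j}.$$

Each day's process is a system of $K$ affine differential equations with constant coefficients, so it has a unique solution. It uses only the earlier purchases and the dates $e_j(t)$.

**Theorem 8.** *Algorithm 1 covers every rainy day with mass exactly one, and its cost is at most $\rho_K\cdot\mathrm{OPT}_\alpha$.*

The theorem follows from two lemmas. The first bounds the cost by the charges, and the second shows that no permit becomes unstable.

**Lemma 9.** *On each rainy day $t$, all rates $v_j$ are positive while $q_0>0$. The process ends with $q_0=0$ at a finite value of $y_t$, and it costs $\rho_Ky_t$.*

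*Proof.* By induction over the days and the monotonicity of $q$, each day begins with $q_0\ge0$. If $q_0=0$, nothing is bought. Otherwise, as long as all masses are nonnegative and $q_0>0$, we have

$$
C_jv_j\ \ge\ (\rho_j-\rho_{j-1})\,q_j\ \ge\ (\rho_j-\rho_{j-1})\,q_0\ >\ 0 .
$$

The masses increase until some rate first vanishes. By this inequality, no rate can vanish before $q_0$ does.

Since $q_K=1$, we have $v_K\ge(\rho_K-\rho_{K-1})/C_K$, so $q_0$ reaches zero at a finite value of $y_t$. Finally, the rate of spending telescopes:

$$
\sum_{j=1}^KC_jv_j=\rho_Kq_K-\rho_0q_0=\rho_K. \qquad\blacksquare
$$

Call a day *active* if its final charge is positive.

**Lemma 10.** *Let $P=(j,s)$ be any permit, and let $u=e_j(s)$. At every moment of every active day $t\in[s,u]$, the ratio*

$$
r=\frac{q(u)}{q\big(e_j(t)+1\big)}
$$

*lies in $[0,1]$ and satisfies $\psi_j(r)\le\alpha_j\lambda(P)$. Consequently, $P$ is stable at the end of the input.*

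The ratio $r$ compares the uncovered mass on the last day of $P$ with the uncovered mass just after a new type-$j$ permit would expire. For $j=K\ge 2$ and unit weights, equality in the lemma is exactly (3).

*Proof.* The denominator of $r$ is $q_j$. It is at least $q_0+x_{1,t}$, because the permit $(1,t)$ covers day $t$ but not day $e_j(t)+1$. Hence it is positive throughout an active day. Since $t\le u=e_j(s)\le e_j(t)$, we also have $0\le q(u)\le q_j$. Thus $r\in[0,1]$.

Define

$$
\Phi=y(P)+C_j\,\psi_j(r).
$$

The claimed inequality is equivalent to $\Phi\le\alpha_jC_j$. At the start of the first active day in $[s,u]$, we have $y(P)=0$, so the inequality holds by Proposition 5. It remains to show that $\Phi$ never increases.

*Between active days.* Nothing is bought or charged, so $y(P)$ and $q(u)$ do not change. The date $e_j(t)+1$ can only move later, so the denominator of $r$ can only grow. Hence $\Phi$ does not increase.

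*During an active day $t$.* Let $i\ge1$ be the smallest type with $e_i(t)\ge u$. Then $i\le j$. Also $e_{i-1}(t)+1\le u$, which gives $q_{i-1}\le q(u)$. Put

$$
L=\sum_{\ell=i}^{j}v_\ell,\qquad H=\sum_{\ell>j}v_\ell .
$$

The rates are nonnegative, and $C_\ell\le C_j$ for $\ell\le j$. Therefore

$$
C_jL\ \ge\ \sum_{\ell=i}^jC_\ell v_\ell\ =\ \rho_jq_j-\rho_{i-1}q_{i-1}\ \ge\ \rho_jq_j-\rho_{j-1}q(u)\ =\ q_j(\rho_j-\rho_{j-1}r). \tag{4}
$$

Today's purchases cover day $u$ exactly when their type is at least $i$. They can cover day $e_j(t)+1$ only when their type exceeds $j$. Writing primes for derivatives with respect to $y_t$, we get $q(u)'=-(L+H)$ and $q_j'\ge-H$. Hence

$$
r'=\frac{q(u)'-r\,q_j'}{q_j}\ \le\ -\frac{L+(1-r)H}{q_j}\ \le\ -\frac{\rho_j-\rho_{j-1}r}{C_j},
$$

where the last step uses $r\le1$ and (4). It follows that

$$
\Phi'=1+\frac{C_j\,r'}{\rho_j-\rho_{j-1}r}\ \le\ 0 .
$$

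This proves the inequality. Since $\psi_j\ge0$, we have $\lambda(P)\ge0$ after the last active day in $[s,u]$, and $\lambda(P)$ does not change afterwards. If there is no such day, then $\lambda(P)=1$. ∎

*Proof of Theorem 8.* By Lemma 9, every rainy day is covered with mass exactly one, and the total cost is $\rho_K\sum_ty_t$. By Lemma 10 and Observation 7, $\sum_ty_t\le\mathrm{OPT}_\alpha$. ∎

Inequality (4) is where overlaps are handled. Near the end of $P$, some of the budget has passed from type $j$ to the types $i,\dots,j-1$. By then these types also cover the rest of $P$, at no greater price. The transfer therefore never slows the progress on $P$.

## 4 Randomized Bound

We apply the rounding of [CT26] and include its short proof. Run Algorithm 1 in the background. On a rainy day $t$ with no valid permit, buy one permit, choosing type $j$ with probability $x_{j,t}/\sum_ix_{i,t}$.

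**Lemma 11.** *This algorithm is well defined, and it buys each permit $(j,t)$ with probability $x_{j,t}$.*

*Proof.* We use induction on $t$. On dry days neither algorithm buys anything, so let $t$ be rainy.

The randomized algorithm never holds two valid permits at once. Thus the events of having bought the various earlier permits that cover $t$ are disjoint. By induction, the probability that $t$ is uncovered equals the value of $q(t)$ at the start of the day. By Lemma 9, this value is $\sum_ix_{i,t}$.

If the sum is zero, no purchase is needed. Otherwise, type $j$ is bought with probability $x_{j,t}$. ∎

The expected cost thus equals the fractional cost. Together with Theorem 8, this proves the upper bound in Theorem 2.

## 5 Optimality

### 5.1 Intuition

A block of level $j$ consists of a geometric number of blocks of level $j-1$, and one type-$j$ permit covers it. The prices are chosen so that an online algorithm gains nothing from the timing of that purchase. An offline solution sees the number of sub-blocks and buys the permit only when the number is large. Its advantage compounds according to (2).

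### 5.2 The Formal Proof

Fix an integer $n\ge2$, and put $p=1-1/n$ and $M=n^2$. Use the prices and durations

$$
C_j=n^{j-1},\qquad D_j=(2M)^{j-1}.
$$

A *block* of level $j$ is a random input on an interval of $D_j$ days. A block of level $1$ is a single rainy day.

For $j\ge2$, divide the interval into $M$ slots of $D_{j-1}$ days, each followed by $D_{j-1}$ dry days. Draw $N\in[M]$ with $\Pr[N\ge i]=p^{i-1}$ for $i\in[M]$. Independently, draw $M$ independent blocks of level $j-1$. Place the first $N$ of them in the first $N$ slots, and leave the other slots dry.

The *$j$-truncated cost* of an algorithm charges $C_{\min\{\ell,j\}}$ for a permit of type $\ell$. Let $a_j=(1-p^M)^{j-1}$.

**Lemma 12.** *Suppose that a deterministic lazy algorithm enters a block of level $j$ without a valid permit, after any fixed history. Its expected $j$-truncated cost in the block is at least $a_jC_j$.*

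*Proof.* The case $j=1$ is immediate. For $j\ge2$, consider the run in which all $M$ sub-blocks are presented. Let $\tau$ be the index of the first sub-block in which the algorithm buys a permit of type at least $j$. Set $\tau=M+1$ if there is none. Then $\tau$ is independent of $N$, and the actual run agrees with this run on the first $N$ sub-blocks.

A permit of type less than $j$ expires before the next slot begins. Hence sub-block $i$ is presented, and is entered without a valid permit, whenever $i\le\min\{\tau,N\}$. This event is independent of the contents of sub-block $i$.

We apply the induction hypothesis to each such sub-block. A purchase of type at least $j$ contributes a further $C_j-C_{j-1}=pC_j$. The expected $j$-truncated cost is therefore at least

$$
a_{j-1}C_{j-1}\,\mathbb E[\min\{\tau,N\}]+pC_j\Pr[N\ge\tau]. \tag{5}
$$

Evaluate (5) conditionally on $\tau$. If $\tau\le M$, then $\mathbb E[\min\{\tau,N\}]=n(1-p^\tau)$, so (5) equals

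$$
a_{j-1}C_j(1-p^\tau)+C_jp^\tau\ \ge\ a_{j-1}C_j .
$$

If $\tau=M+1$, it equals $a_{j-1}C_j(1-p^M)$. Both values are at least $a_jC_j$. ∎

**Lemma 13.** *Let $w_jC_j$ be the expected value of $\mathrm{OPT}_\alpha$ on a block of level $j$. Then*

$$
w_j\le\frac1{\rho_j}+\delta_j,\qquad\text{where }\delta_j=\frac1n\sum_{i<j}\alpha_i .
$$

*Proof.* One type-$j$ permit covers the block, so $w_j\le\alpha_j$. This settles $j=1$.

For $j\ge2$, an offline solution may either buy that permit or cover the sub-blocks separately. Conditioning on $N$ and using Jensen's inequality gives

$$
w_j\le\mathbb E\big[\min\{\alpha_j,\ w_{j-1}N/n\}\big].
$$

Let $Z$ be exponentially distributed with mean one. We can realize $N$ as $\min\{M,\lceil Z/\ln(1/p)\rceil\}$. Since $\ln(1/p)\ge1/n$, this gives $N/n\le Z+1/n$. By induction and $w_{j-1}\le\alpha_{j-1}$,

$$
w_{j-1}\frac Nn\ \le\ \frac{Z}{\rho_{j-1}}+\delta_{j-1}Z+\frac{\alpha_{j-1}}n .
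$$

The last two terms are nonnegative, and their sum has expectation $\delta_j$. Thus

$$
w_j\ \le\ \mathbb E\big[\min\{\alpha_j,Z/\rho_{j-1}\}\big]+\delta_j\ =\ \frac{1-e^{-\alpha_j\rho_{j-1}}}{\rho_{j-1}}+\delta_j\ =\ \frac1{\rho_j}+\delta_j. \qquad\blacksquare
$$

*Proof of the lower bound in Theorem 2.* It suffices to consider $0<r<\rho_K$. As $n\to\infty$, we have $a_K\to1$ and $\delta_K\to0$. Fix $n$ so large that

$$
\gamma=a_K-r\,(1/\rho_K+\delta_K)>0.
$$

Present $m$ independent blocks of level $K$, separated by $D_K$ dry days. The $K$-truncated cost is the actual cost. By Observation 4 and Lemmas 12 and 13, every deterministic online algorithm satisfies

$$
\mathbb E[\mathrm{ALG}-r\cdot\mathrm{OPT}_\alpha]\ \ge\ m\gamma C_K .
$$

Averaging over random choices gives the same inequality for every randomized algorithm. Hence, on some fixed input, its expected cost exceeds $r\cdot\mathrm{OPT}_\alpha$ by at least $m\gamma C_K$. Since $m$ is arbitrary, no additive constant suffices. ∎

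## 6 Conclusion

The randomized competitive ratio of the parking permit problem is exactly $S_K$, and the same recurrence, with weights, describes all type-dependent guarantees. Overlapping permits cause no loss once each budget is measured at the expiry date of a new permit.

The analysis assumes that at most one permit is needed on any day. It would be interesting to know whether $S_K$ remains attainable when a day can require several permits at once.
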